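# A short proof of Svoboda's theta formula for inverted Habiro series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svoboda expressed the inverted Habiro series of a knot through the coefficients of its Gukov–Manolescu series and truncated theta functions. His proof uses Park's inversion formula and Warnaar's partial theta identity. We give a short proof that uses neither. Multiplying one term of the series by the theta function makes it symmetric under $x\leftrightarrow x^{-1}$, and the formula follows by reading off half of the Laurent coefficients. The proof works under the weakest possible convergence hypothesis. We also give short proofs of Svoboda's ring theorem and of his multiplication formula, whose original proof is computer-assisted.

## 1. The theorem and previous work

Let $\delta$ be the $q$-adic valuation on $\mathbb Q(x)((q))$, that is, the lowest exponent of $q$. A series in this field converges if and only if the valuations of its terms tend to infinity, and it may then be summed in any order. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b,c;q)_n=(a;q)_n(b;q)_n(c;q)_n$.

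Put
$$T(n)=\frac{n(n+1)}2,\qquad c_n=(-1)^nq^{T(n)}\qquad(n\in\mathbb Z).$$
The Jacobi theta function is
$$\theta=\sum_{n\in\mathbb Z}c_nx^{-n}=(q,x,q/x;q)_\infty .\tag{1}$$
For $i\ge0$, the truncated theta function is
$$\theta_i=\sum_{n\in\mathbb Z}c_{i+|n|}\,x^n
=(-1)^iq^{T(i)}\Big(1+\sum_{n\ge1}(-1)^nq^{T(n)+ni}(x^n+x^{-n})\Big).\tag{2}$$

An *inverted Habiro series*, introduced by Park [P], is a sum
$$P=\sum_{k\ge0}a_{-k-1}\,s_k,\qquad a_{-k-1}\in\mathbb Z((q)),$$
where
$$s_k=\frac{x^{-1}-1}{\prod_{j=0}^k(x+x^{-1}-q^j-q^{-j})}=\frac{x^k}{D_k},
\qquad D_k=\prod_{j=-k}^k(1-q^jx).$$
Let $\sum_{i\ge k}b_{k,i}x^i$ be the Taylor series of $s_k$ at $x=0$. The term-by-term expansion of $P$ is then
$$F=\sum_{i\ge0}f_ix^i,\qquad f_i=\sum_{k=0}^i a_{-k-1}\,b_{k,i}.\tag{3}$$
The series $P_K$ of a knot $K$ is defined by requiring $F$ to be the Gukov–Manolescu series $F_K$ of [GM], normalized as in [S]. No property of knots is used below.

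Svoboda's *lower bound condition* (LBC) asks that $\delta(a_n)\ge-n(n+3)/2+C$ for all $n<0$ and some constant $C$. Equivalently,
$$\delta(a_{-k-1})+T(k)\ge k+1+C\qquad(k\ge0).$$
His main theorem [S, Theorems 1.2 and 4.4] is the following statement with the LBC in place of the weaker hypothesis $(*)$.

**Theorem 1.** *Suppose that*
$$\delta(a_{-k-1})+T(k)\to\infty\quad\text{as }k\to\infty.\tag{$*$}$$
*Then both sides of*
$$P=\frac1\theta\sum_{i\ge0}f_i\,\theta_i\tag{4}$$
*converge in $\mathbb Q(x)((q))$, and they are equal.*

### The known proof

The proof in [S] first solves (3) for the $a_{-k-1}$ by Park's explicit $q$-binomial inversion formula [P, Proposition 2]. It then interchanges two sums, transforms the inner one, and evaluates it by Warnaar's identity [W, Theorem 1.5]:
$$1+\sum_{n\ge1}(-1)^nq^{\binom n2}(a^n+b^n)
=(q,a,b;q)_\infty\sum_{n\ge0}\frac{(ab/q;q)_{2n}\,q^n}{(q,a,b;q)_n(ab;q)_n}.$$
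Warnaar had used this identity to derive a close relative of (4), with the $f_i$ as free parameters [W, Proposition 3.1].

Warnaar's identity carries the weight of the argument. Its original proof expands a quadruple sum and applies the $q$-Chu–Vandermonde summation twice. Other proofs are due to Andrews and Warnaar [AW], Wang and Ma [WM], and recently Chen [C], who uses Bailey pairs. I know of no earlier proof of (4) that avoids this identity.

### What is new

1. Section 2 proves Theorem 1 without an inversion formula, $q$-binomial coefficients or basic hypergeometric summations. It uses only the geometric series and Jacobi's triple product (1), which is already part of the statement in [S].
2. Section 3 shows that $(*)$ is necessary for either side of (4) to converge, and gives the analytic version of (4).
3. Section 4 gives short proofs of the ring theorem and the multiplication formula of [S], with no computer calculation.

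The proof of the main theorem is complete at the end of Section 2.

## 2. Proof of Theorem 1

The expansion of $1/D_k$ is a product of geometric series in $q^jx$ with $j\ge-k$. Hence $\delta(b_{k,k+m})\ge-km$. Since $\delta(\theta_{k+m})=T(k+m)=T(k)+T(m)+km$, we have
$$\delta(b_{k,k+m}\,\theta_{k+m})\ge T(k)+T(m)\qquad(k,m\ge0).\tag{5}$$

**Step 1: a single term.** We show that
$$\theta s_k=\sum_{i\ge k}b_{k,i}\,\theta_i.\tag{6}$$
Since $1-q^{-j}x=-q^{-j}x(1-q^j/x)$, we have $s_k=c_k/\big((x;q)_{k+1}(q/x;q)_k\big)$. This denominator cancels against the product in (1):
$$H_k:=\theta s_k=c_k\,(q,\;q^{k+1}x,\;q^{k+1}/x;\,q)_\infty .\tag{7}$$
Thus $H_k$ is invariant under $x\leftrightarrow x^{-1}$.

On the other hand, multiplying the series in (1) by the Taylor series of $s_k$ gives
$$[x^{-n}]\,H_k=\sum_{i\ge k}b_{k,i}\,c_{i+n}.\tag{8}$$
To justify this multiplication, put $x=q^{k+1}t$, which only relabels monomials. The sum (1) and the product (7) still converge in the ring $\mathbb Z[t^{\pm1}]((q))$, and they still satisfy $D_kH_k=x^k\theta$. In that ring $D_k=\prod_{j=1}^{2k+1}(1-q^jt)$ is inverted by geometric series. Hence $H_k=\theta\sum_i b_{k,i}x^i$ there, which is (8).

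For $n\ge0$, definition (2) gives $c_{i+n}=[x^{-n}]\,\theta_i$. So (8) says that the two sides of (6) have the same coefficient of $x^{-n}$ for every $n\ge0$. Both sides are invariant under $x\leftrightarrow x^{-1}$, so they are equal.

**Step 2: summation.** By (5) and $(*)$, the double series
$$\sum_{0\le k\le i}a_{-k-1}\,b_{k,i}\,\theta_i$$
converges. Summing first over $i$ gives $\theta P$, by (6). Summing first over $k$ gives $\sum_i f_i\theta_i$, by (3). Dividing by $\theta$ proves (4). ∎

*Remark.* Equation (8) is an instance of the familiar fact that discrete $q$-Borel–Laplace summation returns a convergent series unchanged; see Zhang [Z] and [DE, Lemma 1.7]. The additional observation here is the symmetry (7), which lets us discard the equations (8) with $n<0$. This explains the truncated theta functions: $\theta_i$ is the unique symmetric series that agrees with $x^i\theta$ in all nonpositive powers of $x$.

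## 3. Sharpness and the analytic version

**Proposition 2.** *If either side of (4) converges in $\mathbb Q(x)((q))$, then $(*)$ holds.*

*Proof.* Put $u_k=\delta(a_{-k-1})+T(k)$. Since $\delta(s_k)=T(k)$, the left side converges exactly when $u_k\to\infty$.

Suppose that the right side converges, so that $d_i:=\delta(f_i\theta_i)\to\infty$. As $b_{i,i}=1$, equation (3) gives
$$a_{-i-1}\theta_i=f_i\theta_i-\sum_{k<i}a_{-k-1}b_{k,i}\theta_i .$$
By (5) and the inequality $T(m)\ge m$,
$$u_i\ge\min\Big(d_i,\ \min_{k<i}(u_k+i-k)\Big).$$
Induction gives $u_i\ge\min_{j\le i}(d_j+i-j)$, which tends to infinity. ∎

**Proposition 3.** *Let $q$ and the $a_{-k-1}$ be complex numbers with $0<|q|<1$ and $\sum_k|a_{-k-1}|\,|q|^{T(k)}<\infty$. Then (4) holds for $x\in\mathbb C^\times\setminus q^{\mathbb Z}$, and both sides converge absolutely and locally uniformly.*

*Proof.* Put $\rho=|q|$. The geometric series give
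$$b_{k,k+m}=q^{-km}\sum q^{m_1+2m_2+\dots+2k\,m_{2k}},$$
where the sum is over $m_j\ge0$ with $m_1+\dots+m_{2k}\le m$. Hence $|b_{k,k+m}|\le\rho^{-km}/(\rho;\rho)_\infty$. Together with (2), this gives the analogue of (5):
$$|b_{k,k+m}\,\theta_{k+m}(x)|\le\frac{\rho^{T(k)+T(m)}}{(\rho;\rho)_\infty}\sum_{n\in\mathbb Z}\rho^{T(|n|)}|x|^n .$$
By (7), $H_k$ is holomorphic on $\mathbb C^\times$. Equation (8) follows by multiplying two convergent Laurent series on $0<|x|<\rho^k$. The rest of Section 2 applies unchanged, since the double series converges absolutely and locally uniformly on $\mathbb C^\times$. ∎

## 4. The ring of inverted Habiro series

Put $z_n=q^n+q^{-n}$, and define $\sigma_n$ for all $n\in\mathbb Z$ by
$$\sigma_0=1,\qquad\sigma_n=(x+x^{-1}-z_n)\,\sigma_{n-1}.\tag{9}$$
Thus $s_k=(x^{-1}-1)\sigma_{-k-1}$. In this section we identify $\sigma_n$ with its Laurent expansion at $x=0$, which lies in $x^{-n}\big(1+x\,\mathbb Z[q^{\pm1}][[x]]\big)$. Infinite sums converge $x$-adically.

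### Closure under multiplication

Svoboda deduces the next theorem from his multiplication formula. It can be proved directly.

**Theorem 4** ([S, Theorem 1.3]). *The set $\Omega$ of series $\sum_{n\le0}a_n\sigma_n$ with $a_n\in\mathbb Z((q))$ satisfying the LBC is a $\mathbb Z((q))$-subalgebra of $\mathbb Z((q))[[x]]$. The series with $a_0=0$ form an ideal of $\Omega$.*

*Proof.* Put $w(r)=r(r-3)/2$. The LBC says that $\delta(a_{-r})+w(r)$ is bounded below. Let
$$e_r=q^{-w(r)}x^r,\qquad G=\Big\{\sum_{r\ge0}g_re_r:\ g_r\in\mathbb Z[[q]]\Big\}.$$
Since $e_re_s=q^{rs}e_{r+s}$, the set $G$ is a ring.

Expand $\sigma_{-r}=x^r\prod_{j=0}^{r-1}(1-q^jx)^{-1}(1-q^{-j}x)^{-1}$ in geometric series. The coefficient of $x^{r+m}$ has valuation at least $-(r-1)m$. Moreover,
$$w(r+m)-w(r)-(r-1)m=\tbinom m2\ge0.$$
Therefore
$$q^{-w(r)}\sigma_{-r}=e_r+\sum_{m\ge1}p_{r,m}\,e_{r+m}\qquad\text{with }p_{r,m}\in\mathbb Z[q].$$
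A unitriangular matrix over $\mathbb Z[q]$ is invertible over $\mathbb Z[q]$. So $G$ is also the set of all sums $\sum_r g_r\,q^{-w(r)}\sigma_{-r}$ with $g_r\in\mathbb Z[[q]]$. Hence $\Omega=G[q^{-1}]$, which is a $\mathbb Z((q))$-algebra. The series with $a_0=0$ form the kernel of evaluation at $x=0$. ∎

### The multiplication formula

Let $v^2=q$, and write $\{n\}=v^n-v^{-n}$ and $\{n\}_i=\{n\}\{n-1\}\cdots\{n-i+1\}$. Put
$$\gamma^i_{m,n}=\frac{\{m\}_i\,\{n\}_i\,\{m+n+1\}_i}{\{i\}_i}.$$
The next theorem shows that the product in Theorem 4 is the one defined in [S] by these structure constants.

**Theorem 5** ([S, Proposition 3.3]). *For all $m,n\in\mathbb Z$,*
$$\sigma_m\sigma_n=\sum_{i\ge0}\gamma^i_{m,n}\,\sigma_{m+n-i}.\tag{10}$$

The case $m,n\ge0$ is due to Habiro [H, Proposition 9.16]. Svoboda inducts on the indices using recurrence (11) below. That induction does not reach the case $m=n<0$, which he settles by computer. We use his recurrence but induct on the order of vanishing in $x$, which treats all pairs $(m,n)$ at once.

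*Proof.* Put $\alpha_{m,n}=z_{m+1}-z_{n+1}=\{m-n\}\{m+n+2\}$. Both sides of (10) satisfy
$$X_{m,n+1}=X_{m+1,n}+\alpha_{m,n}X_{m,n}\qquad(m,n\in\mathbb Z).\tag{11}$$
For the left side this follows from (9). For the right side, as $\gamma^0_{m,n}=1$, we need
$$\gamma^i_{m,n+1}=\gamma^i_{m+1,n}+\alpha_{m,n}\gamma^{i-1}_{m,n}\qquad(i\ge1).$$
This is $\{m\}_{i-1}\{n\}_{i-1}\{m+n+2\}_i/\{i\}_i$ times the identity
$$\{m-i+1\}\{n+1\}=\{m+1\}\{n-i+1\}+\{m-n\}\{i\},$$
which is checked by multiplying out.

Let $E_{m,n}\in\mathbb Q(v)[[x]]$ be $x^{m+n}$ times the difference of the two sides of (10). Then $E_{m,0}=0$, and (11) becomes
$$E_{m,n+1}=E_{m+1,n}+x\,\alpha_{m,n}E_{m,n}.$$
Suppose that $x^\ell$ divides every $E_{m,n}$, as it does for $\ell=0$. Then $E_{m,n}$ modulo $x^{\ell+1}$ depends only on $m+n$, so
$$E_{m,n}\equiv E_{m+n,0}=0\pmod{x^{\ell+1}}.$$
By induction on $\ell$, every $E_{m,n}$ is zero. ∎

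*Remark on positive indices.* Definition 3.4 and Proposition 3.5 of [S] enlarge $\Omega$ by also allowing finitely many $\sigma_n$ with $n>0$. This larger set is not closed under multiplication, so Theorem 4 cannot be extended to it. Indeed, $a=\sum_{r\ge1}q^{-w(r)}\sigma_{-r}$ satisfies the LBC, and (9) gives
$$\sigma_1\sigma_{-r}=\sigma_{1-r}+(z_{r-1}-z_1)\sigma_{-r}.$$
For $r\ge3$, the coefficient of $\sigma_{-r}$ in $\sigma_1a$ is therefore $q^{-w(r)}(q^{1-r}+z_{r-1}-z_1)$. Its valuation is $-w(r)-r+1$, which violates the LBC. The inverted Habiro series of knots involve only indices $n\le0$ and are unaffected.
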